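# Exact Ioffe–Regel crossover in disordered lattices with a weakly broken sum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral density of long plane waves is determined, without a mean-field approximation, for simple cubic and f.c.c. lattices whose Hamiltonian interpolates between scalar vibrations and electrons. The force-constant disorder may have any fixed strength that keeps the springs bounded away from zero. The violation of the sum rule is measured by one explicit number $\sigma$. Long waves are proved to be weakly scattered if and only if $k\gg\sigma^2$. In the crossover range the line shape converges to a universal one, that of the three-dimensional Schrödinger operator with a white-noise potential. The units of length and energy are $D^2/\sigma^2$ and $\sigma^4/D^3$, where $D$ is the exact effective stiffness.

## I. Introduction

The scattering of plane waves by lattice disorder has long been described by effective-medium methods, above all the coherent potential approximation (CPA) [1–3]. A wave is weakly scattered when its spectral line is narrow compared with its energy. The passage to the opposite case is the Ioffe–Regel crossover [4].

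Taraskin and Elliott [1] used the CPA to draw phase diagrams for vibrations and for electrons. They found that the longest vibrational waves are weakly scattered while the longest electron waves are not, and they attributed this to the sum rule obeyed by the dynamical matrix. Their argument uses a scalar Hamiltonian in which a parameter $\gamma$ switches the sum rule on (see also [5]). They worked it out for the Anderson model and deferred the range $0<\gamma<1$. The effect of the sum rule on localization has recently been studied numerically [6].

More is known at the two ends of this family. With the sum rule, homogenization theory shows that long waves see a uniform medium [7], even over long times [8]. For electrons with non-random hopping, scaling arguments predict that the band edge is described by a white-noise potential [9], a model solved in one dimension by Halperin [10]. The white-noise operator has been constructed in three dimensions [11,12], and related limits of lattices with constant hopping are known [13]. The closest rigorous works with variable coefficients are two-dimensional. They treat periodic homogenization [14], or coefficients correlated with the noise but without a homogenization limit [15].

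To our knowledge the passage between the two ends has not been determined. It is non-perturbative in two respects: the springs fluctuate by a finite amount, and at the crossover the potential is as important as the kinetic energy. Moreover, the potential is itself a function of the springs. The aims of this paper are:

(i) to prove that, on the infinite lattice, the spectral density near the band edge has a universal scaling limit (Theorem 1);

(ii) to find the exact scales of that limit;

(iii) to give a necessary and sufficient condition for weak scattering of long waves, valid however the sum rule is approached (Theorem 2).

Together these replace the long-wavelength part of the CPA comparison in [1] by an exact result for the whole family. As in that part of [1], the displacements are scalar.

The proof builds landscape functions [16] on successive length scales and uses them to transform the potential away, much as in [17]. Their fluctuations are controlled through their sensitivity to the disorder, an idea taken from quantitative homogenization and its extension to singular equations [18].

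Section II sets up the model. Section III constructs the field that takes the place of the CPA mean field. The spectral density and the crossover are treated in Sec. IV, and Sec. V concludes. Three lemmas are proved in the Appendices.

## II. Model

### A. Hamiltonian

We take the simple cubic ($Z=6$) or f.c.c. ($Z=12$) lattice, with unit volume per site and cubic cell of side $a_0$. The Hamiltonian of Ref. [1] is

$$H=\sum_x\Big(\varepsilon_x+\gamma\sum_{y\sim x}\kappa_{xy}\Big)|x\rangle\langle x|-\sum_x\sum_{y\sim x}\kappa_{xy}|x\rangle\langle y| ,\tag{1}$$

where $y\sim x$ denotes nearest neighbours. The spring on bond $b$ is $\kappa_b=1+\Delta\omega_b$, and the site energy is $\varepsilon_x=W\omega_x$. All the $\omega$'s are independent and uniform on $[-1,1]$. We fix any $\Delta_0<1$ and allow $0\le\Delta\le\Delta_0$, $W\ge0$ and any real $\gamma$. Vibrations correspond to $\gamma=1$, $W=0$, and electrons to $\gamma=0$.

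Let $\nabla_bu$ be the difference of $u$ along $b$, and define $L_J$ by $(u,L_Ju)=\sum_bJ_b|\nabla_bu|^2$. After a constant is dropped,

$$H=L_\kappa+V,\qquad V(x)=W\omega_x-(1-\gamma)\Delta\sum_{b\ni x}\omega_b .\tag{2}$$

The violation of the sum rule is measured by

$$\sigma^2=\sum_y\mathbb E[V(0)V(y)]=\tfrac13W^2+\tfrac23Z(1-\gamma)^2\Delta^2 .\tag{3}$$

We write $\|\cdot\|$ for the $\ell^2$ norm and $\partial$ for the gradient with respect to $\omega$. By Eq. (2), for any fixed real function $\varphi$,

$$|V|\le C\sigma,\qquad |\partial(\varphi,V)|\le\sqrt3\,\sigma\|\varphi\| .\tag{4}$$

The effective stiffness $D$ is defined by

$$D|p|^2=\inf_\phi\tfrac12\sum_{y\sim0}\mathbb E\big[\kappa_{0y}(p\cdot y+\phi(y)-\phi(0))^2\big],$$

the infimum being over stationary fields. It is a scalar by cubic symmetry, and it lies between $1-\Delta$ and $1$ times its crystalline value. The scales of the crossover will be

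$$\ell_\sigma=D^2/\sigma^2,\qquad \varepsilon_\sigma=D/\ell_\sigma^2=\sigma^4/D^3 .\tag{5}$$

### B. Spectral density

Let $e_k(x)=e^{ik\cdot x}$. The averaged spectral density of [1] is the probability measure $\mu_k$ defined by $\int f\,d\mu_k=\mathbb E[(f(H)e_k)(0)]$. Here $H$ acts on stationary fields multiplied by $e_k$. For non-real $z$, the field $u=(H-z)^{-1}e_k$ obeys

$$\mathbb E u=m(z)e_k,\qquad m(z)=\int\frac{d\mu_k(\varepsilon)}{\varepsilon-z},\qquad \mathbb E|u(x)|^2\le|\mathrm{Im}\,z|^{-2}.\tag{6}$$

The same definitions apply on a torus and to other operators. Measures are compared by the distance

$$d(\mu,\nu)=\sup\Big\{\Big|\int f\,d(\mu-\nu)\Big|:\ |f|\le1,\ \mathrm{Lip}f\le1\Big\},$$

which is complete, translation invariant, and metrizes weak convergence.

### C. Known results that are used

**(K1) Heat kernel** [19]. If $J$ lies between two positive constants, there is $a\in(0,\frac12)$ such that

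$$e^{-tL_J}(x,y)\le C(1+t)^{-3/2}e^{-c|x-y|/\sqrt{1+t}},$$

$$|e^{-tL_J}f(x)-e^{-tL_J}f(y)|\le C(|x-y|/\sqrt t)^a\|f\|_\infty .$$

**(K2) Concentration** [20]. If $U\subset[-1,1]^n$ has probability at least $\frac14$, then $\mathbb P(\mathrm{dist}(\omega,U)\ge t)\le Ce^{-ct^2}$. The distance is Euclidean, and the constants do not depend on $n$.

**(K3) Homogenization** [7]. Rescale a torus of side $R\ell$ to side $R$, and regard lattice functions as step functions. As $\ell\to\infty$, $(\ell^2L_\kappa+1)^{-1}$ converges in probability to $(-D\nabla^2+1)^{-1}$. By compactness the convergence is in norm. It is uniform in $\Delta\le\Delta_0$, since the resolvent is Lipschitz in $\Delta$.

**(K4) White-noise operator** [11]. Let $\xi$ be white noise on the cubic torus of side $R\ge2$. Let $\chi$ be a smooth even probability density supported in the unit ball, and put $\xi_\varrho=\xi*\varrho^{-3}\chi(\cdot/\varrho)$. There are constants $C_\varrho$ such that, as $\varrho\to0$, the eigenvalues and eigenspaces of $-\nabla^2+\xi_\varrho+C_\varrho$ converge in probability to those of a self-adjoint operator $\mathcal H_R$ with a complete set of eigenfunctions.

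## III. Effective field

### A. General setting

Suppose that $h>0$ solves $(H+E)h=\lambda^{-2}$, the right side being a constant function. Regarding $h$ as a multiplication operator, direct substitution gives

$$h(H+E)h=L_J+\lambda^{-2}h,\qquad J_{xy}=\kappa_{xy}h(x)h(y).\tag{7}$$

Thus $h$ converts $H$ into a lattice that obeys the sum rule, apart from a weak pinning term. We shall construct such fields with $h$ close to $1$, for $\lambda$ up to a small fraction of $\ell_\sigma$.

Let $\ell$ be a multiple of $a_0$ with $\sigma^2\ell$ bounded by a fixed constant. We work on the cubic torus of side $N=R\ell$. The parameters are chosen in this order:

- $R$ is a large integer, and $K$ is the power of two with $K^6\le R<64K^6$;
- $\varrho>0$ is small, depending on $R$;
- $\ell$ is large, depending on $R$ and $\varrho$.

The constants $c,C$ do not depend on these parameters. Let $\Pi$ be convolution with the probability weights proportional to $\chi(y/\varrho\ell)$. We shall compare $H$ with $H'=L_\kappa+V'$, where $V'=\Pi V$. The bounds (4) also hold for $V'$.

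The following two lemmas are proved in Appendix A.

**Lemma 1.** *Let $Q=(L_J+\lambda^{-2}w)^{-1}$, where $1\le\lambda\le N/100$, $(1-\Delta_0)/4\le J\le8$ and $1/16\le w\le2$. Then:*

(a) $Q(x,x)\le C$ *and* $\|Q(x,\cdot)\|\le C\lambda^{1/2}$;

(b) $|Qf(x)-Qf(y)|\le C\min(1,|x-y|/\lambda)^a\,\min(\lambda^2\|f\|_\infty,\lambda^{1/2}\|f\|)$;

(c) $\|Q(x,\cdot+y)-Q(x,\cdot)\|\le C|y|^{1/2}$;

(d) *if $Q'$ is another such operator, with $|J-J'|,|w-w'|\le\tau$, then* $\|Q(x,\cdot)-Q'(x,\cdot)\|\le C\tau\lambda^{1/2}$ *and* $\|Q-Q'\|_{\rm op}\le C\tau\lambda^2$.

**Lemma 2.** *Let $\mathbb P(S)\ge\frac12$, and let $|F|\le4$ on $S$. Suppose that $F$ is smooth with $|\partial F|\le\Lambda$ at all $\omega$ within distance $t$ of $S$. Then*

$$|F-\mathbb E[F|S]|\le2\Lambda t+Ce^{-ct^2}$$

*on $S$, apart from a set of probability $Ce^{-ct^2}$.*

### B. Construction scale by scale

Put $\beta=a/40$ and $\alpha_\lambda=(\lambda/\ell)^\beta$. Let $\lambda$ run through the values $2^{-n}\ell$ from $\lambda_0\in[\ell^{1/8},2\ell^{1/8})$ up to $\ell/K$. All the $\alpha_\lambda$ are at most $K^{-\beta}$, hence small.

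**Proposition 1.** *There are non-random energies $E_\lambda$ and translation-invariant events $S_\lambda\subset\Omega_\lambda$, decreasing with $\lambda$, with the following properties.*

(i) *On $\Omega_\lambda$, $H+E_\lambda>0$. With $G_\lambda=(H+E_\lambda)^{-1}$ and $h_\lambda=\lambda^{-2}G_\lambda1$, we have $\|h_\lambda-1\|_\infty<\alpha_\lambda$ and*

$$|h_\lambda(x)-h_\lambda(y)|\le C(|x-y|/\ell)^\beta,\qquad\|\nabla h_\lambda\|_\infty\le C\ell^{-5\beta},\tag{8}$$

$$\|\nabla G_\lambda(x,\cdot)\|\le C\ell^\beta .\tag{9}$$

(ii) *Every $\omega$ within distance $1/\alpha_\lambda$ of $S_\lambda$ lies in $\Omega_\lambda$.*

(iii) $\mathbb P(S_\lambda^c)\le\exp(-cK^{2\beta})$.

(iv) *For $\lambda>\lambda_0$, $|h_\lambda|\le2$ on $S_{\lambda/2}$ and $\mathbb E[h_\lambda(x)|S_{\lambda/2}]=1$.*

*The same holds for $H'$, with its own energies and events.*

**Proof.** *First scale.* Let $\bar V$ be the spatial mean of $V$, and write $V-\bar V=\nabla^*Y$ with $Y=\nabla L_1^{-1}(V-\bar V)$. Then $Y_b=(\varphi_b,V)$, where

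$$\|\varphi_b\|^2\le CN^{-3}\sum_{q\ne0}|q|^{-2}\le C ,$$

the sum running over the allowed wavevectors of the first Brillouin zone. By Eq. (4), $Y_b$ is a linear function of $\omega$ with $|\partial Y_b|\le C\ell^{-1/2}$. Set

$$\Omega_{\lambda_0}=\{\|Y\|_\infty<\ell^{\beta-1/2}\},\qquad S_{\lambda_0}=\{\|Y\|_\infty\le\tfrac12\ell^{\beta-1/2}\}.$$

Property (ii) holds because $1/\alpha_{\lambda_0}\le\ell^{7\beta/8}$. Hoeffding's inequality gives $\mathbb P(S_{\lambda_0}^c)\le CN^3\exp(-c\ell^{2\beta})$.

Take $E_{\lambda_0}=\lambda_0^{-2}$. Since $|V|\le C\ell^{-1/2}$, we have $H+E_{\lambda_0}>0$. The Neumann series in $V$, in the supremum norm, gives $\|h_{\lambda_0}-1\|_\infty\le C\ell^{-1/4}$. This implies Eq. (8).

*The bound (9).* We show that it holds on $\Omega_{\lambda_0}$ at any scale where $H+E>0$ and $\frac12\le h\le\frac32$. Testing positivity on the constant function gives $\bar V+E>0$. Hence, for real $u$,

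$$(u,L_\kappa u)\le(u,(H+E)u)-\sum_bY_b\nabla_b(u^2),$$

and therefore

$$\|\nabla u\|^2\le C(u,(H+E)u)+C\|Y\|_\infty^2\|u\|^2 .$$

Take $u=G(x,\cdot)$. By Eq. (7), $G=hQh$ with $Q$ as in Lemma 1. Part (a) bounds the right side by $C+C\ell^{2\beta-1}\lambda\le C\ell^{2\beta}$.

*From $\lambda$ to $2\lambda$: deterministic bounds.* Work on $\Omega_\lambda$, and write $h=h_\lambda$, $\alpha=\alpha_\lambda$. Let $E=E_\lambda-\theta\lambda^{-2}$ with $\frac58\le\theta\le\frac78$. By Eq. (7),

$$h(H+E)h=L_J+\lambda^{-2}w,\qquad w=h-\theta h^2=1-\theta+O(\alpha).$$

So $H+E>0$, and $(2\lambda)^{-2}(H+E)^{-1}1=hv$, where $(L_J+\lambda^{-2}w)v=\lambda^{-2}h/4$. The maximum principle gives $v=1/[4(1-\theta)]+O(\alpha)$.

Thus $\mathbb E[h(0)v(0)|S_\lambda]$, which is continuous in $\theta$, is below $1$ at $\theta=\frac58$ and above $1$ at $\theta=\frac78$. Choose $\theta$ so that it equals $1$. This defines $E_{2\lambda}$ and $h_{2\lambda}=hv$, proves (iv), and forces $\theta=\frac34+O(\alpha)$.

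Now $(L_J+\lambda^{-2}w)(v-1)=O(\alpha\lambda^{-2})$. By the maximum principle and Lemma 1(b),

$$\|v-1\|_\infty\le C\alpha,\qquad|v(x)-v(y)|\le C\alpha\min(1,|x-y|/\lambda)^a .$$

The field $h_{2\lambda}$ is the product of $h_{\lambda_0}$ and one such factor for each scale. Since $\sum_\lambda\alpha_\lambda$ is small,

$$|h_{2\lambda}(x)-h_{2\lambda}(y)|\le C\ell^{-1/4}+C\sum_{\lambda'\ge\lambda_0}\alpha_{\lambda'}\min(1,|x-y|/\lambda')^a .$$

As $\beta<a$ and $\lambda_0^{-a}\le\ell^{-5\beta}$, this gives Eq. (8) for $h_{2\lambda}$, with a constant independent of $\lambda$. Also $\|h_{2\lambda}-1\|_\infty\le C\alpha$, so Eq. (9) holds for $G_{2\lambda}$. These bounds are valid on all of $\Omega_\lambda$.

*From $\lambda$ to $2\lambda$: concentration.* At any scale, differentiation of $h=\lambda^{-2}G1$ gives

$$\partial h(x)=-\sum_yG(x,y)h(y)\,\partial V(y)-\sum_b\nabla_bG(x,\cdot)\,\nabla_bh\;\partial\kappa_b .\tag{10}$$

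The first sum has norm at most $C\sigma\lambda^{1/2}$, by Eq. (4) and Lemma 1(a). The second has norm at most $C\ell^{-4\beta}$, by Eqs. (8) and (9). Hence

$$|\partial h_{2\lambda}(x)|\le C\alpha^4\quad\text{on }\Omega_\lambda .\tag{11}$$

Define

$$\Omega_{2\lambda}=\Omega_\lambda\cap\{\|h_{2\lambda}-1\|_\infty<\alpha_{2\lambda}\},\qquad S_{2\lambda}=S_\lambda\cap\{\|h_{2\lambda}-1\|_\infty\le\tfrac12\alpha_{2\lambda}\}.$$

A segment of length $1/\alpha_{2\lambda}$ that starts in $S_{2\lambda}$ stays in $\Omega_\lambda$, by (ii). Along it $h_{2\lambda}$ changes by at most $C\alpha^3$. This proves (ii) at scale $2\lambda$.

Apply Lemma 2 with $S=S_\lambda$ and $t=1/\alpha$. For each $x$ it gives $|h_{2\lambda}(x)-1|\le\alpha/4$, apart from a set of probability $C\exp(-c\alpha^{-2})$. By Eq. (8) it suffices to check this on a grid of spacing $c\lambda$. Therefore

$$\mathbb P(S_\lambda\setminus S_{2\lambda})\le CR^3\alpha_\lambda^{-3/\beta}\exp(-c\alpha_\lambda^{-2}).$$

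The sum over $\lambda\le\ell/K$ is at most $\exp(-cK^{2\beta})$, because $R<64K^6$. This proves (iii), and keeps $\mathbb P(S_\lambda)\ge\frac12$ throughout the induction. ∎

### C. Smoothing the potential

From now on $\lambda=\ell/K$. We drop this index, and primes refer to $H'$.

**Proposition 2.** *If $\varrho^\beta+\ell^{-4\beta}\le K^{-8}$, then $\|h-h'\|_\infty\le K^{-7}$ on a subset of $S\cap S'$ of probability at least $1-\exp(-cK^{2\beta})$.*

**Proof.** Let $F=h-h'$. Fix $x$, and put

$$\varphi(y)=G(x,y)h(y)=h(x)Q(x,y)h(y)^2,$$

with $\varphi'$ defined likewise. On $\Omega\cap\Omega'$, Eqs. (4) and (8)–(10) give

$$|\partial F(x)|\le\sqrt3\,\sigma\|\varphi-\Pi\varphi'\|+C\ell^{-4\beta}.$$

Lemma 1(a,d) gives $\|\varphi-\varphi'\|\le C\lambda^{1/2}\|F\|_\infty$. Lemma 1(a,c) and Eq. (8) give $\|\varphi'-\Pi\varphi'\|\le C(\varrho\ell)^{1/2}+C\lambda^{1/2}\varrho^\beta$. Hence

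$$|\partial F(x)|\le CK^{-1/2}\|F\|_\infty+CK^{-8}.\tag{12}$$

We use this inequality 28 times. Let $\tau_n=K^{-n/4}$ and $T_n=S\cap S'\cap\{\|F\|_\infty\le\tau_n\}$, so that $T_0=S\cap S'$. Suppose that $n\le27$ and $\mathbb P(T_n^c)\le\exp(-cK^{2\beta})$.

A segment of length $K^\beta$ that starts in $T_n$ stays in $\Omega\cap\Omega'$. Gronwall's inequality and Eq. (12) give $\|F\|_\infty\le3\tau_n$ along it, and therefore $|\partial F(x)|\le CK^{-1/2}\tau_n$. By property (iv) for both fields, $|\mathbb E[F(x)|T_n]|\le C\,\mathbb P(T_n^c)$.

Lemma 2 with $t=K^\beta$ now shows that, on $T_n$,

$$|F(x)|\le CK^{\beta-1/2}\tau_n+C\exp(-cK^{2\beta})\le\tfrac12\tau_{n+1},$$

apart from a set of probability $C\exp(-cK^{2\beta})$. By Eq. (8) it suffices to check a grid of spacing $c\ell K^{-7/\beta}$. The number of grid points is polynomial in $K$. So the bound on $\mathbb P(T_n^c)$ passes to $n+1$, with a smaller $c$. The event $T_{28}$ is the one required. ∎

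## IV. Spectral density

### A. Shape of the line

Let $B=\ell^2(H+E)-K^2$ on the infinite lattice, where $E$ is the energy constructed above. Let $B_T$ be the same operator on the torus, and let $B_T'=\ell^2(H'+E')-K^2$. Appendix B deduces the following from Propositions 1 and 2.

**Lemma 3.** *Fix $P$, and let $R\ge R_0(P)$. Suppose that $|k|\le P/\ell$, $k'\in(2\pi/N)\mathbb Z^3$ and $|k-k'|\le10/N$. Then the averaged spectral measures of $e_k$ for $B$, and of $e_{k'}$ for $B_T$ and $B_T'$, are within distance $CK^{-\beta}$ of one another.*

For $p\in\mathbb R^3$, let $p_R$ be a nearest point of $(2\pi/R)\mathbb Z^3$. Let $\nu_p^{R,\varrho}$ and $\nu_p^R$ be the averaged spectral measures of $e_{p_R}$ for $-\nabla^2+\xi_\varrho$ and for $\mathcal H_R$.

**Theorem 1.** *After shifts of energy that do not depend on $p$, the measures $\nu_p^R$ converge as $R\to\infty$ to probability measures $\nu_p$. These are weakly continuous in $p$, and none of them is a point mass.*

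*On either lattice, take any sequence of parameters $(\gamma,\Delta,W)$ with $0<\sigma\to0$. Then there are energies $E_\sigma$ such that, for every bounded continuous $f$,*

$$\int f\Big(\frac{\varepsilon-E_\sigma}{\varepsilon_\sigma}\Big)\,d\mu_{p/\ell_\sigma}(\varepsilon)\longrightarrow\int f\,d\nu_p ,\tag{13}$$

*locally uniformly in $p$.*

**Proof.** For two families of measures indexed by $p$, let $d_P$ be the infimum, over a common shift of one family, of $\sup_{|p|\le P}d$. It obeys the triangle inequality. Let $\mu_p^{(\ell)}$ be the image of $\mu_{p/\ell}$ under $\varepsilon\mapsto\ell^2\varepsilon/D$. Passing to subsequences, we may assume that $\Delta$ converges and that $\sigma\sqrt\ell/D\to g$. We need the two cases $g=1$ and $g=0$.

*The smoothed problem.* Fix $R$ and $\varrho$, and let $\ell\to\infty$. The field $D^{-1}\ell^2V'(\ell x)$ is a sum of independent, uniformly small terms. By Eq. (3) its covariance tends to that of $g\xi_\varrho$. Regarded as a smooth function of $x$, it has derivatives with bounded second moments. The central limit theorem and Sobolev embedding show that it converges in law, in the uniform norm, to $g\xi_\varrho$.

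The limit in (K3) is non-random, so the two convergences hold jointly, although $V'$ depends on $\kappa$. By the resolvent identity, the averaged spectral measures of $\ell^2H'/D$ converge to those of $-\nabla^2+g\xi_\varrho$.

*The case $g=1$.* Let $\ell$ be the multiple of $a_0$ nearest to $\ell_\sigma$. Lemma 3 gives

$$\limsup_{\ell\to\infty}d_P(\mu^{(\ell)},\nu^{R,\varrho})\le CK^{-\beta}$$

for all small $\varrho$. By (K4) we may replace $\nu^{R,\varrho}$ by $\nu^R$.

It follows that $\nu^R$ is a Cauchy sequence for every $d_P$. Choose a subsequence $R_n$ with $\sum_nd_n(\nu^{R_n},\nu^{R_{n+1}})<\infty$, and shift its members successively. Completeness of $d$ gives a limit $\nu$, and $d_P(\nu^R,\nu)\to0$ for every $P$. This limit is defined by the continuum operators alone.

The displayed bound now gives $d_P(\mu^{(\ell)},\nu)\to0$ for every $P$. Letting $P$ grow slowly gives a single sequence of shifts.

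If $|p-\tilde p|\le1/R$, Lemma 3 applies to $p/\ell$ and $\tilde p/\ell$ with the same $k'$. Hence $d(\nu_p,\nu_{\tilde p})\le CK^{-\beta}$, which proves continuity. Since $\ell/\ell_\sigma\to1$, Eq. (13) follows.

*The case $g=0$.* The limiting torus operator is $-\nabla^2$. The same argument shows that, if $\ell\to\infty$ and $\sigma^2\ell\to0$, then

$$d_P\big(\mu^{(\ell)},(\delta_{|p|^2})_p\big)\to0\quad\text{for every }P.\tag{14}$$

*No $\nu_p$ is a point mass.* Choose $R\to\infty$, $\varrho\to0$ and shifts $s$ such that the measures for $-\nabla^2+\xi_\varrho+s$ converge to $\nu$, locally uniformly in $p$. Let $\mathcal G$ be the resolvent of this operator at $z=i$, so that $\|\mathcal G\|_{\rm op}\le1$. Use the volume-averaged $L^2$ norm.

For $p\in(2\pi/R)\mathbb Z^3$, put $u=\mathcal Ge_p$ and $\mathbb Eu=m_pe_p$. Then $v_p=\mathbb E\|u-\mathbb Eu\|^2$ is the variance of $(\varepsilon-i)^{-1}$ in the spectral measure of $e_p$.

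Write $\xi=R^{-3/2}\sum_q\xi_qe_q$, where the $\xi_q$ are orthonormal Gaussian variables. Gaussian integration by parts gives

$$\mathbb E[\bar\xi_qu]=-R^{-3/2}\hat\chi(\varrho q)\,\mathbb E[\mathcal G(e_qu)].$$

The component of $\mathbb E[\mathcal G(e_qu)]$ along $e_{p+q}$ differs from $m_pm_{p+q}$ by at most $v_p^{1/2}$. Bessel's inequality therefore gives, in the limit,

$$v_p\ge(2\pi)^{-3}\int_{|q|\le1}\big(|m_pm_{p+q}|-v_p^{1/2}\big)_+^2\,dq .$$

The limiting $m_p$ has a strictly positive imaginary part for every $p$. Hence $v_p=0$ is impossible. ∎

### B. Ioffe–Regel crossover

Consider a sequence of wavevectors $0\ne k\to0$. The parameters $(\gamma,\Delta,W)$ may vary along it in any way, provided that $\sigma$ stays bounded. We call these waves *weakly scattered* if there are energies $E_k$ such that

$$\mu_k\big([E_k-\delta Dk^2,\ E_k+\delta Dk^2]\big)\to1\quad\text{for every }\delta>0 .$$

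**Theorem 2.** *The waves are weakly scattered if and only if $\sigma^2/|k|\to0$. In that case $E_k$ lies $Dk^2(1+o(1))$ above the median of $\mu_0$.*

**Proof.** Suppose that $\sigma^2/|k|\to0$. Take $\ell$ with $\ell|k|\to1$. Equation (14), applied at $p=\ell k$ and at $p=0$, gives both assertions.

Otherwise, pass to a subsequence on which $\sigma^2\ge c|k|$ and $\sigma$ converges.

If $\sigma\to0$, we may assume that $k\ell_\sigma$ converges to a finite $p$. Then $Dk^2=O(\varepsilon_\sigma)$. Weak scattering would make $\nu_p$ a point mass, contrary to Theorem 1.

If $\sigma$ has a positive limit, the measures $\mu_k$ have uniformly bounded supports. Since $He_k=Ve_k+O(|k|)$, their variances are $\mathbb E[V(0)^2]+O(|k|)\ge\sigma^2/2+O(|k|)$. So they cannot concentrate. ∎

The crossover can also be expressed through a width. Let $\Gamma_k$ be the length of the shortest interval that carries weight $1-\delta$ under $\mu_k$. Let $1-\delta_0$ be the mass of the largest atom of $\nu_0$, or zero if it has no atom. By Theorem 1, $\delta_0$ is a positive universal number.

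**Corollary.** *For each $\delta\in(0,\delta_0)$ there are constants $c,C>0$ such that, whenever $0<\sigma\le c$,*

$$Dk^2<c\,\varepsilon_\sigma\le\Gamma_k\le C\varepsilon_\sigma\qquad\text{for }|k|\le c/\ell_\sigma,$$

$$\Gamma_k<Dk^2/2\pi\qquad\text{for }C/\ell_\sigma\le|k|\le c .$$

**Proof.** If the first line failed, there would be a sequence with $\sigma\to0$ and $k\ell_\sigma\to0$ along which $\Gamma_k/\varepsilon_\sigma$ tends to $0$ or $\infty$. The rescaled measures converge to $\nu_0$. The first alternative would give $\nu_0$ an atom of mass at least $1-\delta$, and the second contradicts tightness.

If the second line failed, there would be a sequence with $k\to0$ and $\sigma^2/|k|\to0$ that is not weakly scattered. This contradicts Theorem 2. ∎

### C. Role of the sum rule

The results can now be set against the phase diagrams of Ref. [1].

For vibrations $\sigma=0$, and all long waves are weakly scattered. For the Anderson model ($\Delta=0$), the crossover lies at $k\asymp W^2$, at an energy of order $W^4$ above the $k=0$ line. These are the powers implied by the CPA estimates in [1].

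In the deferred range, take the f.c.c. lattice with $W=0$ and a fixed $\Delta<1$. As $\gamma\to1$, a strong-scattering region survives at the band edge. Its extent is set by

$$\ell_\sigma^{-1}=\frac{8(1-\gamma)^2\Delta^2}{D^2},\qquad\varepsilon_\sigma=\frac{64(1-\gamma)^4\Delta^4}{D^3}.$$

The limits $\gamma\to1$ and $k\to0$ therefore do not commute.

Within this region the line shape is the same as at the band edge of the weakly disordered Anderson model. This holds although the spring disorder is not weak and the potential is determined entirely by the springs. Apart from the overall shift $E_\sigma$, the springs affect the limit only through the two numbers $D$ and $\sigma$.

## V. Conclusions

We have determined the long-wavelength Ioffe–Regel crossover for the family of Hamiltonians that joins scalar vibrations to electrons, at any spring disorder $\Delta<1$. Weak scattering occurs exactly when $k\gg\sigma^2$. At the crossover, the infinite-volume spectral density is given by one universal family $\nu_p$, common to the simple cubic and f.c.c. lattices and to every way of weakly breaking the sum rule within Eq. (1).

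The proof uses the maximum principle, so it does not cover vector displacements. It also excludes $\Delta\ge1$. The convergence in Theorem 1 is weak convergence of measures, and we have not shown that $\nu_p$ has a density or found it in closed form. The leading linewidth inside the weak-scattering regime is not determined here.

## Appendix A

**Proof of Lemma 1.** Summing (K1) over periods gives

$$\|e^{-tL_J}\|_{2\to\infty}\le C(t^{-3/4}+N^{-3/2}).$$

The maximum principle gives $0\le Q\le\int_0^\infty e^{-t/16\lambda^2}e^{-tL_J}\,dt$, entry by entry. The periodic images add at most $CN^{-3}$ to the heat kernel. Integration therefore yields $\|Q(x,\cdot)\|\le C\lambda^{1/2}$ and

$$Q(x,y)\le C/(1+|x-y|).\tag{A1}$$

This proves (a).

For $w=1$, part (b) follows by integrating the Hölder bound of (K1) against $e^{-t/\lambda^2}$. For the $\ell^2$ version, first apply the $2\to\infty$ bound over time $t/2$. The integral converges at $t=0$ because $a<\frac12$. For general $w$, write

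$$Qf=(L_J+\lambda^{-2})^{-1}\big[f+\lambda^{-2}(1-w)Qf\big].$$

The bracket has norm at most $C$ times that of $f$, in both norms. For $|x-y|>\lambda$, use the corresponding bounds on $\|Qf\|_\infty$.

Let $\Phi=Q(x,\cdot)$ and $\Phi_s=\min(\Phi,s)$. Testing the equation for $\Phi$ with $\Phi_s$ gives $\|\nabla\Phi_s\|^2\le Cs$. By Eq. (A1), $\|\Phi-\Phi_s\|^2\le C/s$. A translation by $y$ thus changes $\Phi$ by at most $C(|y|s^{1/2}+s^{-1/2})$ in norm. The choice $s=1/|y|$ proves (c). The choice $s=C/(1+\rho)$ gives

$$\sum_{\mathrm{dist}(b,x)\ge\rho}|\nabla_b\Phi|^2\le C/(1+\rho).\tag{A2}$$

For (d), the operator bound follows because the two quadratic forms agree within a factor $1\pm C\tau$. For the kernel bound, let $\|f\|=1$ and $u=Q'f$. Then

$$|(Q-Q')f(x)|\le\tau\sum_b|\nabla_b\Phi||\nabla_bu|+\tau\lambda^{-2}\|\Phi\|\|u\| .$$

The last term is at most $C\tau\lambda^{1/2}$.

For $1\le\rho\le\lambda$, test the equation for $u$ with $u-u(x)$ times the square of a cutoff on scale $\rho$. This is Caccioppoli's inequality. With part (b) and $\|L_{J'}u\|\le C$, it gives

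$$\sum_{\mathrm{dist}(b,x)\le\rho}|\nabla_bu|^2\le C\rho\lambda(\rho/\lambda)^{2a}+C\rho^2\le C\rho\lambda(\rho/\lambda)^{2a}.$$

By Eq. (A2), the dyadic shell of radius $\rho$ contributes at most $C\lambda^{1/2}(\rho/\lambda)^a$ to the sum over $b$. The region beyond distance $\lambda$ contributes at most $C\lambda^{-1/2}\|\nabla u\|\le C\lambda^{1/2}$. Summing over shells proves (d). ∎

**Proof of Lemma 2.** Let $M$ be a median of $F$ conditional on $S$. The sets $S\cap\{F\le M\}$ and $S\cap\{F\ge M\}$ each have probability at least $\frac14$. By (K2), apart from a set of probability $Ce^{-ct^2}$, the point $\omega$ is within distance $t$ of both.

The joining segments stay within distance $t$ of $S$, so $|F(\omega)-M|\le\Lambda t$. Since $|F|\le4$ on $S$, it follows that $|\mathbb E[F|S]-M|\le\Lambda t+Ce^{-ct^2}$. ∎

## Appendix B

**Proof of Lemma 3.** Let $m$, $m_T$ and $m_T'$ be the Stieltjes transforms of the three measures. Take $\mathrm{Im}\,z=1/K$ and $|\mathrm{Re}\,z|\le2K^2$.

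*The two torus operators.* By Eq. (7), $(B_T+K^2)^{-1}=\ell^{-2}hQh$. On the event of Proposition 2, Lemma 1(d) gives

$$\big\|(B_T+K^2)^{-1}-(B_T'+K^2)^{-1}\big\|_{\rm op}\le CK^{-9}.$$

The difference of the resolvents at $z$ is obtained by multiplying this difference on the left by $(B_T+K^2)(B_T-z)^{-1}$, and on the right by the primed counterpart. Each factor has norm at most $CK^3$. Off the event, each resolvent has norm at most $K$. Hence $|m_T-m_T'|\le CK^{-3}$.

*The infinite lattice and the torus.* Use the same variables $\omega$ for both inside a fundamental cube. The operators then agree on the concentric cube of side $0.9N$. Let

$$u=(B-z)^{-1}e_k,\qquad v=(B_T-\bar z)^{-1}e_{k'} .$$

Choose a cutoff $0\le\psi_0\le1$ supported in the concentric cube of side $N/2$, with $|\nabla\psi_0|\le C/N$ and $\sum\psi_0\ge cN^3$. Put $\psi=\psi_0e_{k'-k}$, so that $|\nabla\psi|\le C/N$. The potential cancels in Green's identity, which reads

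$$\sum_x\psi\,(\bar v\,e_k-\bar e_{k'}u)=\ell^2\sum_{b=\{x,y\}}\kappa_b\,[\psi(x)-\psi(y)]\,[u(x)\bar v(y)-\bar v(x)u(y)].\tag{B1}$$

By Eq. (6), the left side has mean $(m_T-m)\sum\psi_0$.

On $S$, write $u=h\tilde u$ and $v=h\tilde v$. The last bracket in Eq. (B1) becomes $h(x)h(y)$ times the same bracket for $\tilde u$ and $\tilde v$. It therefore involves only their gradients, and not the gradient of $h$.

Equation (7) holds pointwise in the cube of side $0.9N$. It gives $|\ell^2L_J\tilde u|\le C(1+K^2|u|)$, and similarly for $\tilde v$. By Caccioppoli's inequality,

$$\ell^2\sum_{b\ \text{meeting}\ \mathrm{supp}\,\psi}\big(|\nabla_b\tilde u|^2+|\nabla_b\tilde v|^2\big)\le CK^2\sum_{x\ \text{in the cube}}\big(1+|u|^2+|v|^2\big).$$

On $S$, the right side of Eq. (B1) is thus at most $C(K/R)\sum(1+|u|^2+|v|^2)$. By Eq. (6), this has mean at most $CN^3K^3/R$.

Off $S$, we apply the Cauchy–Schwarz inequality to the left side. Its contribution to the mean is at most $CN^3K\,\mathbb P(S^c)^{1/2}$. Since $R\ge K^6$, we obtain $|m-m_T|\le CK^{-3}$.

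*Weight outside the window.* Put $\alpha=K^{-\beta}$ and $X=K^2(B_T+K^2)^{-1}$. On $S$, Eq. (7) gives $0<X\le1+\alpha$. Let $f$ be $e_{k'}$ normalized to one. The Cauchy–Schwarz inequality and Eq. (7) give

$$(f,Xf)\ge\frac{K^2|(f,hf)|^2}{(hf,(B_T+K^2)hf)}\ge\frac{(1-\alpha)^2}{1+\alpha+C(P+1)^2/K^2}\ge1-C\alpha .$$

Hence the spectral weight of $f$ on $\{X<\frac12\}$ is at most $C\alpha$. The averaged measure for $B_T$ therefore has weight at least $1-C\alpha$ in $[-K^2,K^2]$.

*Conclusion.* Convolve the three measures with a Lorentzian of half-width $1/K$. This moves each of them by at most $CK^{-1}\log K$ in the distance $d$. The smoothed densities are the imaginary parts of the Stieltjes transforms divided by $\pi$. On $[-2K^2,2K^2]$ they differ by at most $CK^{-3}$.

One of these densities has weight at least $1-C\alpha$ in that interval, and all three have total weight one. Their $L^1$ distances are therefore at most $C(K^{-1}+\alpha)$, and the lemma follows. ∎
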